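\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\co}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
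\newcommand{\fn}{\mathfrak{n}}
\newcommand{\m}{\widetilde{m}}
\newcommand{\Et}[2]{\textnormal{\'Et}_{#1}^{#2}}

\title{$S_n$-extensions with prescribed norms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a number field and let $\A$ be a finitely generated subgroup of $k^\times$. For $n=3,4,5$, Monnet showed that $\A$ consists of norms from a positive proportion of the degree $n$ $S_n$-extensions of $k$, ordered by discriminant. We prove a theorem of this kind for every $n\geq 3$, unconditionally. We count the extensions that have discriminant at most $X$ and a generator of height at most $X^\delta$, for $\delta$ in an explicit range. In the upper part of this range, the proportion is exactly the product of local masses that Monnet conjectured for the discriminant ordering. We also give a single formula for these masses, valid in every degree and at every finite prime, which can be evaluated in polynomial time at the wild primes.
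\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a number field of degree $d$, the group $\A\subseteq k^\times$ is finitely generated, and $n\geq 3$. How often is $\A$ contained in the norm group of an extension $K/k$? Frei, Loughran, and Newton \cite{FLN} answered this question for abelian extensions. Monnet \cite{Mon} took it up for \emph{$S_n$-$n$-ics}, the degree $n$ extensions whose normal closure has Galois group $S_n$.

Put $D_K=\Nm(\disc(K/k))$. Let $N_{k,n}(X)$ count the isomorphism classes of $S_n$-$n$-ics with $D_K\leq X$, and let $N_{k,n}(X;\A)$ count those that also satisfy $\A\subseteq N_{K/k}K^\times$. The main theorem of \cite{Mon} says that for $n\in\{3,4,5\}$, the ratio $N_{k,n}(X;\A)/N_{k,n}(X)$ has a positive limit, which is $1$ only when $\A\subseteq k^{\times n}$. Its proof rests on the field counts of Bhargava, Shankar, and Wang \cite{BSW-global}. For $n\geq 6$, the corresponding statements in \cite{Mon} assume the Malle--Bhargava heuristics.

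We treat all $n$ without any hypothesis. The price is that we bound a second invariant of $K$ along with its discriminant.

\begin{definition}\label{defi-height}
Let $\Pi_k$ be the set of places of $k$. For $v\in\Pi_k$, let $|\cdot|_v$ be the absolute value by which Haar measure on $k_v$ scales. For an element $\alpha\notin k_v$ of a degree $n$ \'etale algebra $L/k_v$, set
$$
\|\alpha\|_v=\begin{cases}
\min\{|c|_v : c\in k_v^\times,\ \alpha\in k_v+c\,\co_L\}&\text{if $v$ is finite},\\
\big(\sum_{i}|\alpha_i-\tfrac1n\Tr\alpha|^2\big)^{d_v/2}&\text{if $v$ is infinite},
\end{cases}
$$
where $\alpha_1,\ldots,\alpha_n\in\C$ are the conjugates of $\alpha$ and $d_v=[k_v:\R]$. The \emph{height} of an $S_n$-$n$-ic $K/k$ is
$$
H(K)=\min_{\alpha\in K\setminus k}\ \prod_{v\in\Pi_k}\|\alpha\|_v.
$$
\end{definition}

When $k=\Q$, this is the length of the shortest nonzero vector in the lattice $\co_K/\Z$. For $\delta>0$, define $N^\delta_{k,n}(X)$ and $N^\delta_{k,n}(X;\A)$ as above, but with the two conditions
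$$
D_K\leq X\quad\text{and}\quad H(K)\leq X^\delta.
$$
Whatever the value of $\delta$, every $S_n$-$n$-ic is eventually counted. We have
$$
D_K^{1/(n(n-1))}\leq H(K)\ll D_K^{1/(2n-2)},
$$
by the inequality of arithmetic and geometric means and by Minkowski's theorem. So $\delta\leq\frac1{n(n-1)}$ gives the ordering by height, and $\delta>\frac1{2n-2}$ gives the ordering by discriminant.

\subsection{Qualitative results}

Set
$$
\delta_0=\Big(n(n-1)-\frac1{12d}\Big)^{-1}.
$$

\begin{theorem}\label{thm-proportion}
For every $n\geq3$ and every $\delta$ with $0<\delta\leq\delta_0$, the following limit exists and satisfies
$$
0<\lim_{X\to\infty}\frac{N^\delta_{k,n}(X;\A)}{N^\delta_{k,n}(X)}\leq1.
$$
It equals $1$ if and only if $\A\subseteq k_v^{\times n}$ for all $v\in\Pi_k$. When $8\nmid n$, this is the same as $\A\subseteq k^{\times n}$.
\end{theorem}

To identify the limit, we use the masses of \cite{Bha-mass}, in the notation of \cite{Mon}. For a local field $F$, let $\Et{n/F}{}$ be the set of degree $n$ \'etale $F$-algebras up to isomorphism, and let $\Et{n/F}{\A}$ consist of those whose norm group contains $\A$. Put $D_L=\Nm(\disc(L/F))$ if $F$ is $p$-adic, and $D_L=1$ otherwise. The \emph{pre-mass} of a subset $S\subseteq\Et{n/F}{}$ is
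$$
\m(S)=\sum_{L\in S}\frac{D_L^{-1}}{\#\Aut(L/F)}.
$$
The \emph{mass} $m(S)$ is $(1-q^{-1})\m(S)$ if $F$ is $p$-adic with residue field of size $q$, and is $\m(S)$ otherwise. We abbreviate $m(\Et{n/k_v}{\A})$ to $m_{\A,v}$.

\begin{theorem}\label{thm-density}
For every $n\geq3$ and every $\delta$ with $\frac1{n(n-1)}<\delta\leq\delta_0$, we have
$$
\lim_{X\to\infty}\frac{N^\delta_{k,n}(X;\A)}{X^{\frac12+(n-1)\delta}}=s_{k,n}\cdot\Res_{s=1}\big(\zeta_k(s)\big)\cdot\prod_{v\in\Pi_k}m_{\A,v},
$$
where the constant $s_{k,n}>0$, given in \eqref{eqn-schanuel}, does not depend on $\A$. For these $\delta$, the limit in Theorem~\ref{thm-proportion} is therefore
$$
\prod_{v\in\Pi_k}\frac{m_{\A,v}}{m(\Et{n/k_v}{})}.
$$
\end{theorem}

This last product is the proportion that \cite{Mon} proves for $n\leq5$ and conjectures for $n\geq6$. For $\delta\leq\frac1{n(n-1)}$, the limit is a different Euler product, given in Theorem~\ref{thm-local-conditions}. That theorem covers every acceptable collection of local conditions, in both ranges of $\delta$.

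\begin{corollary}\label{cor-infinitely-many}
For every $n\geq3$, there are infinitely many $S_n$-$n$-ics $K/k$ with $\A\subseteq N_{K/k}K^\times$. More precisely, $N_{k,n}(X;\A)\gg X^{\frac12+\frac1n}$ for large $X$.
\end{corollary}

We can also prescribe which elements fail to be norms. This sharpens the dichotomy of \cite{Mon} in its original setting as well.

\begin{theorem}\label{thm-non-norms}
Assume that $4\nmid n$ or $\sqrt{-1}\in k$. Let $\mathcal B$ be a subgroup of $\A$, and let $0<\delta\leq\delta_0$. Among the extensions counted by $N^\delta_{k,n}(X)$, those with
$$
\A\cap N_{K/k}K^\times=\mathcal B
$$
have a limiting proportion, and it is positive if and only if $\A\cap k^{\times n}\subseteq\mathcal B$. For $n\leq5$, the same holds among the extensions counted by $N_{k,n}(X)$.
\end{theorem}

\begin{remark}
One would most like to have Theorem~\ref{thm-proportion} for $\delta>\frac1{2n-2}$ and all $n$, that is, for the discriminant alone. We do not prove this. The constant $\frac1{12d}$ in $\delta_0$ has not been optimised, but the power saving in our sieve is far too small to reach that range.
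\end{remark}

We now describe the method and its sources. We count polynomials $f$, keeping track of the index of $\co_k[x]/(f)$ in the maximal order. Shankar and Tsimerman \cite{ST} used this count over $\Q$ to derive Bhargava's constant, heuristically for general $n$ and rigorously for $n=3$. The change of variables that produces the masses is theirs. To turn it into a theorem, we need a power-saving bound for the polynomials whose discriminant is divisible by the square of a large prime.

Over $\Q$, Bhargava, Shankar, and Wang \cite{BSW-I} proved such a bound by lifting polynomials to symmetric matrices. In Section~\ref{sec-squares}, we prove one over every number field. We also lift to symmetric matrices, but we use Hecke's theorem on the different to make the lattice a module over the maximal order. A prime dividing the index is then visible modulo its first power, and the geometric sieve applies.

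Heights like $H(K)$ were used to count fields in \cite{EV} and \cite{BSW-I}, and our passage from polynomials to fields follows the latter. An asymptotic formula over $\Q$ for a projective analogue of $H(K)$ is proved in \cite{AP}. For $k=\Q$ and trivial $\A$, exponents larger than that of Corollary~\ref{cor-infinitely-many} are obtained in \cite{BSW-II} and by Patil \cite{Pat}, who also works with polynomials of growing index.

\subsection{Computing the masses $m_{\A,v}$}

The masses at the infinite places are given for all $n$ in \cite{Mon}. At the finite places, that paper treats prime $n$ and $n=4$. For $n=4$ and $v\mid2$, it gives two algorithms, both exponential in $[k_v:\Q_2]$. We obtain one formula for all cases.

Let $F$ be a $p$-adic field with residue field of size $q$. For a finite group $U$ of characters of $F^\times$, let $f_U$ be the number of unramified characters in $U$, and let $\Delta_U$ be the sum of the conductor exponents of all characters in $U$. Define $P_j(s,Q)$ by
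$$
\sum_{j\geq0}P_j(s,Q)z^j=\prod_{e\geq1}\big(1-Q^{1-e}z^e\big)^{-s}.
$$
Let $\mu$ be the M\"obius function of finite abelian groups. Thus $\mu(G)=\prod_\ell(-1)^{r_\ell}\ell^{r_\ell(r_\ell-1)/2}$ if $G\cong\prod_{\ell\text{ prime}}(\Z/\ell\Z)^{r_\ell}$, and $\mu(G)=0$ otherwise.

\begin{theorem}\label{thm-mass}
For every $n$, every $p$-adic field $F$, and every subgroup $\A\subseteq F^\times$, we have
$$
\m\big(\Et{n/F}{\A}\big)=\sum_{t\mid n}\ \sum_{\#U=t}\ \sum_{\substack{U'\subseteq U\\ U'(\A)=1}}\mu(U/U')\cdot q^{-n\Delta_U/t}\cdot P_{n/t}\big(1/t,\,q^{f_U}\big).
$$
Here $U$ runs over the groups of characters of $F^\times$ of order $t$, and $U'$ over the subgroups of $U$ whose elements are trivial on $\A$.
\end{theorem}

\begin{theorem}\label{thm-complexity}
Fix $n$ and a prime $p\mid n$. The pre-mass $\m(\Et{n/F}{\A})$ can be computed in time polynomial in $[F:\Q_p]$ and in the number of given generators of $\A$.
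\end{theorem}

When $p\nmid n$, the relevant characters form the group $\Z/n\Z\times\Z/\gcd(n,q-1)\Z$, and $\Delta_U=\#U-f_U$, so the sum can be written out by hand. For example, suppose that $n=6$, $p\geq5$, and $\A\subseteq\co_F^\times$. Let $a$ (respectively $b$) be $1$ if $\A$ contains a non-square (respectively a non-cube), and $0$ if not. Then
$$
\m\big(\Et{6/F}{\A}\big)=1+\frac1q+\frac2{q^2}+\frac{3-\frac58a}{q^3}+\frac{3-\frac12a-\frac23b}{q^4}+\frac{(1-a)(1-b)}{q^5}.
$$

\subsection{Index of notation}

\begin{enumerate}
\item $\co$, $\Delta_k$, $h$, $R$, $w$, $(r_1,r_2)$: The ring of integers, discriminant, class number, regulator, number of roots of unity, and signature of $k$.
\item $q$: The norm of the finite prime $\p$ under discussion.
\item $\nu=n(n-1)$ and $W=2+3+\cdots+n$. Note that $W=\frac\nu2+n-1$ and $W+1=\binom{n+1}2$.
\item The \emph{house} of an algebraic number: The largest absolute value of its conjugates over $\Q$.
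\item $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.
\item $\omega_j$: The volume of the unit ball in $\R^j$.
\item $s_{k,n}$: The constant
\begin{equation}\label{eqn-schanuel}
s_{k,n}=\frac{h\kappa R}{w}\cdot\frac{(n-1)^{r_1+r_2-1}\,n^{d/2}\,\omega_{n-1}^{r_1}\,\omega_{2n-2}^{r_2}}{\zeta_k(n-1)},\qquad\text{where }\kappa=\bigg(\frac{2^{r_2}}{\sqrt{|\Delta_k|}}\bigg)^{n-1}.
\end{equation}
\item Implied constants may depend on $k$, $n$, the local conditions, and fixed parameters such as $\theta$, $\sigma$, and $\varepsilon$.
\end{enumerate}

\section{Square factors of discriminants}\label{sec-squares}

This section is devoted to the following estimate.

\begin{theorem}\label{thm-tail}
Let $0<\theta\leq\frac13$ and $T\geq2$. Consider the monic irreducible polynomials $f\in\co[x]$ of degree $n$ whose roots have house at most $T^{1/d}$. The number of them such that $\p^2\mid\disc f$ for some prime $\p$ of norm greater than $T^\theta$ is $O(T^{W+1-\theta+\varepsilon})$.
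\end{theorem}

\subsection{A uniform geometric sieve}

We need a version of Ekedahl's sieve \cite{Eke} (see also \cite{Bha-sieve}) in which the equations may vary. Recall that for $Z\geq1$, there are $\asymp Z^d$ elements of $\co$ with house at most $Z$. A residue class modulo $\p$ contains a proportion $O(q^{-1}+Z^{-d})$ of them.

\begin{lemma}\label{lem-sieve}
Fix $N$ and $C$. Let $Z\geq2$ and $M\geq Z^{1/C}$, and let $Z\leq Z_j\leq Z^C$ for $1\leq j\leq N$. Let $F_1,\ldots,F_s\in\co[t_1,\ldots,t_N]$ have greatest common divisor $1$ over $k$. Assume that $s$ and the degrees of the $F_i$ are at most $C$, and that their coefficients have house at most $Z^C$. Let $\mathcal Q$ be a set of primes of norm greater than $M$, modulo each of which some $F_i$ is a nonzero polynomial.

Among the $t\in\co^N$ such that each $t_j$ has house at most $Z_j$, the proportion for which some $\p\in\mathcal Q$ divides every $F_i(t)$ is $O_{N,C}(M^{-1}+Z^{-d})$.
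\end{lemma}

\begin{proof}
We induct on $N$, with $C$ arbitrary. For $N=0$, no prime of $\mathcal Q$ divides every $F_i$. For $N\geq1$, write $t=(t',t_N)$ and view the $F_i$ as polynomials in $t_N$. Their coefficients, taken together, satisfy the hypotheses in $N-1$ variables. So we may discard the $t'$ for which some $\p\in\mathcal Q$ divides all these coefficients.

Let $F$ be a nonzero $F_i$. For each irreducible factor of $F$, the linear combinations of the $F_i$ that it divides form a proper subspace. Hence some combination $G$, with bounded integer coefficients, is coprime to $F$. Let $\Theta=F$ if $F$ does not involve $t_N$, and otherwise let $\Theta$ be the resultant of $F$ and $G$ with respect to $t_N$. Then $\Theta$ is a nonzero element of $\co[t']$ in the ideal generated by the $F_i$. Discard the proportion $O(Z^{-d})$ of $t'$ with $\Theta(t')=0$.

For each remaining $t'$, the norm of $\Theta(t')$ is $Z^{O(1)}$, so only $O(1)$ primes of $\mathcal Q$ divide it. Modulo each of these, some $F_i(t',t_N)$ is a nonzero polynomial in $t_N$, which confines $t_N$ to $O(1)$ residue classes.
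\end{proof}

\subsection{Lifting to symmetric matrices}

Put $Y=T^{1/d}$. By a \emph{profile}, we mean a real vector $l=(l_1,\ldots,l_n)$ such that
$$
l_i=-l_{n+1-i}\quad\text{and}\quad0\leq l_{i+1}-l_i\leq1.
$$
A \emph{pair of profile $l$} is a pair $(A,B)$ of symmetric $n\times n$ matrices over $\co$ such that $A_{ij}$ has house $O(Y^{l_i+l_j})$, $B_{ij}$ has house $O(Y^{1+l_i+l_j})$, and $\det A$ is nonzero with house $O(1)$. The implied constants are those that arise in the next proof.

\begin{lemma}\label{lem-lift}
There is a set of $O((\log T)^n)$ profiles with the following property. Let $f\in\co[x]$ be monic and irreducible of degree $n$, with a root $\alpha$ of house at most $Y$, and let $K=k(\alpha)$. For some $l$ in the set, there are $\gg T^{\sum_{i<j}(l_j-l_i)}$ pairs $(A,B)$ of profile $l$ such that:
\begin{enumerate}
\item The characteristic polynomial of $A^{-1}B$ is $f$.
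\item If $\p\nmid\det A$ and $\co[\alpha]$ is not maximal at $\p$, then the minimal polynomial of $A^{-1}B$ modulo $\p$ has degree less than $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hecke's theorem \cite[Theorem~176]{Hec}, the absolute different of any number field is a square in its class group. Applying this to $K$ and to $k$, we see that the relative different $\mathfrak d_{K/k}$ is a square in the class group of $K$. Choose a fractional ideal $\fa$ of $\co_K$ and an element $\gamma\in K^\times$ with $\gamma\fa^2=\mathfrak d_{K/k}^{-1}$. Define
$$
\langle x,y\rangle=\Tr_{K/k}(\gamma xy),\qquad\|x\|=\max_{\tau:K\to\C}|\tau\gamma|^{1/2}|\tau x|.
$$
The form is nondegenerate and takes values in $\co$ on $\fa$. The house of $\langle x,y\rangle$ is at most $n\|x\|\|y\|$, and $\|\alpha x\|\leq Y\|x\|$. With respect to this norm, the covolume of $\fa$ is
$$
\asymp|N_{K/\Q}\gamma|^{1/2}\Nm(\fa)\,|\Delta_K|^{1/2}=|\Delta_k|^{n/2}\asymp1.
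$$

Let $e_i$ be a shortest vector of $\fa$ outside the $k$-span of $e_1,\ldots,e_{i-1}$, and let $\lambda_i=\|e_i\|$. Any $(i-1)d+1$ vectors of $\fa$ that are independent over $\Q$ include one of norm at least $\lambda_i$. So Minkowski's second theorem gives $\prod_i\lambda_i\ll1$.

Since $\det(\langle e_i,e_j\rangle)\neq0$, there is a permutation $\pi$ with $\langle e_j,e_{\pi(j)}\rangle\neq0$, and hence $\lambda_j\lambda_{\pi(j)}\gg1$, for all $j$. For each $i$, some $j\leq i$ has $\pi(j)\leq n+1-i$. Thus $\lambda_i\lambda_{n+1-i}\gg1$, and the bound on the product forces $\lambda_i\lambda_{n+1-i}\asymp1$. Also, for $i<n$ the span of $e_1,\ldots,e_i$ is not stable under $\alpha$, so $\lambda_{i+1}\leq Y\lambda_i$.

It follows that $l_i=\frac12\log_Y(\lambda_i/\lambda_{n+1-i})$ defines a profile with $\lambda_i\asymp Y^{l_i}$. This estimate survives if we move $l$ to the nearest point of a fixed $(1/\log T)$-net in the set of profiles.

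Now consider the bases $e_j'=e_j+\sum_{i<j}c_{ij}e_i$, where $c_{ij}\in\co$ has house at most $Y^{l_j-l_i}$. Each gives a pair
$$
A=\big(\langle e_i',e_j'\rangle\big),\qquad B=\big(\langle e_i',\alpha e_j'\rangle\big)
$$
of profile $l$, and $A^{-1}B$ is the matrix of $\alpha$ in this basis. This gives (1). If two of the bases give the same pair, then the linear map between them commutes with $\alpha$, so it is multiplication by an element of $K$. It fixes $e_1$, so the bases agree. We therefore have the claimed number of pairs.

Finally, if $\p\nmid\det A$, then the $e_i'$ form a basis of $\fa/\p\fa$, which is a module over $\co_K/\p\co_K$. If $\co[\alpha]$ is not maximal at $\p$, then $1,\alpha,\ldots,\alpha^{n-1}$ are linearly dependent in $\co_K/\p\co_K$. This gives (2).
\end{proof}

For a profile $l$, let
$$
E(l)=\sum_{i\leq j}(l_i+l_j)^++\sum_{i\leq j}(1+l_i+l_j)^+-\sum_{i<j}(l_j-l_i).
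$$
The first two sums bound the number of pairs of profile $l$. So Lemma~\ref{lem-lift} assigns the profile $l$ to $O(T^{E(l)})$ polynomials. We now show that only two kinds of profile matter.

\begin{lemma}\label{lem-profiles}
Every profile has $E(l)\leq W+1$. If $0<\sigma<\frac12$ and $E(l)\geq W+1-\sigma$, then either $l_n\leq\sigma$, or $l_j-l_{j-1}\geq1-\sigma$ for all $j\geq2$.
\end{lemma}

\begin{proof}
The symmetry of $l$ gives
$$
\sum_{i<j}(l_j-l_i)=\sum_{i,j}(l_j-l_i)^+=\sum_{i,j}(l_i+l_j)^+,
$$
so $E(l)=\sum_{i\leq j}(1+l_i+l_j)^+-\sum_{i<j}(l_i+l_j)^+$. Using $x^+=x+x^-$, $\sum_il_i=0$, and $l_i+l_n\geq0$, we obtain
$$
W+1-E(l)=\sum_{i<j}\Big((l_i+l_j)^--(1+l_i+l_{j-1})^-\Big).
$$
Write $g_j=l_j-l_{j-1}$. Every summand is nonnegative because $g_j\leq1$, which proves the first claim.

Since $l_1=-l_n$, the summand indexed by $(1,j)$ is $\min(l_n-l_j,\,1-g_j)$. Assume that each of these is at most $\sigma$, and note that $g_2=g_n$. If $l_n-l_2\leq\sigma$, then $g_2=g_n\leq\sigma$ because $n\geq3$, so $2l_n=l_n-l_1\leq2\sigma$. Otherwise $g_n=g_2\geq1-\sigma>\sigma$. Then every $j$ with $2\leq j<n$ has $l_n-l_j>\sigma$, and hence $g_j\geq1-\sigma$.
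\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tail}]
We may take $T$ large, so that $\p$ divides neither $n!$ nor any possible $\det A$. Let $\alpha$ be a root of $f$.

Suppose first that $\co[\alpha]$ is maximal at $\p$. The ramification is tame, so $f$ has at most $n-2$ distinct roots modulo $\p$. In characteristic $0$ or greater than $n$, the number of distinct roots is the rank of the $n\times n$ Hankel matrix of power sums. Its minors of size $n-1$ therefore cut out a locus of codimension $2$. Applying Lemma~\ref{lem-sieve} to these minors leaves $O(T^{W+1-\theta})$ polynomials.

Suppose now that $\co[\alpha]$ is not maximal at $\p$. Fix $\sigma$ with $0<\sigma<\theta$. It is enough to show that each profile is assigned to $O(T^{W+1-\sigma})$ such polynomials. By Lemma~\ref{lem-profiles}, there are two cases to consider. Write $J=\adj(A)B$.

\emph{Case 1: $l_n\leq\sigma$.} Fix $A$. Let $F_1,\ldots,F_s$ be the maximal minors of the $n\times n^2$ matrix with rows $1,J,\ldots,J^{n-1}$, viewed as polynomials in the entries of $B$. Over an algebraically closed field in which $\det A\neq0$, they all vanish exactly when $B-rA$ has corank at least $2$ for some $r$. Symmetric matrices of corank at least $2$ have codimension $3$, so this locus has codimension at least $2$.

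Hence Lemma~\ref{lem-sieve} applies, with $Z=Y^{1-2\sigma}$ and $M=T^\theta$. By Lemma~\ref{lem-lift}(2), all the pairs attached to our polynomials lie in a proportion $O(T^{-\theta}+T^{2\sigma-1})=O(T^{-\sigma})$ of the box containing $B$. So there are $O(T^{E(l)-\sigma})$ such polynomials, as required.

\emph{Case 2: $l_j-l_{j-1}\geq1-\sigma$ for all $j$.} The entry $J_{ij}$ lies in $\co$ and has house $O(Y^{1+l_j-l_i})$. For $i\geq j+2$, this is $O(Y^{2\sigma-1})$, so $J_{ij}=0$. The entries $J_{j+1,j}$ are then nonzero, since $f$ is irreducible. Their norms are $O(T^\sigma)$, so $\p$ divides none of them. The first basis vector is therefore cyclic for $J$ modulo $\p$, contradicting Lemma~\ref{lem-lift}(2). So this case does not occur.
\end{proof}

\section{Counting by height and discriminant}\label{sec-counting}

Let $\Sigma=(\Sigma_v)_v$ be a collection of nonempty sets $\Sigma_v\subseteq\Et{n/k_v}{}$. We assume that $\Sigma$ is \emph{acceptable}: for almost all $\p$, the set $\Sigma_\p$ contains every algebra whose discriminant has valuation at most $1$. Fix a finite set $S$ of finite primes, containing the exceptions and the divisors of $n!$. Let $N(X,T;\Sigma)$ be the number of $S_n$-$n$-ics with $D_K\leq X$, $H(K)\leq T$, and $K\otimes_kk_v\in\Sigma_v$ for all $v$.

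Let $V$ be the affine space of polynomials $f=x^n+a_2x^{n-2}+\cdots+a_n$. Scalars act on it by $t\cdot f=t^nf(x/t)$. For separable $f\in V(k_v)$, write $L_f=k_v[x]/(f)$, and let $\|f\|_v$ be the value of $\|\cdot\|_v$ at $x\in L_f$. Let $\pi_v(\Sigma_v)$ be the probability that $L_f\in\Sigma_v$, when $f$ is uniformly distributed subject to $\|f\|_v\leq1$.

\begin{theorem}\label{thm-local-conditions}
As $T\to\infty$, we have the following asymptotic formulae.
\begin{enumerate}
\item If $X\geq T^\nu$, then for a constant $c_{k,n}>0$ independent of $\Sigma$,
$$
N(X,T;\Sigma)\sim c_{k,n}\cdot\prod_v\pi_v(\Sigma_v)\cdot T^W.
$$
\item If $T^{\nu-\frac1{12d}}\leq X$ and $X=o(T^\nu)$, then
$$
N(X,T;\Sigma)\sim s_{k,n}\cdot\Res_{s=1}\big(\zeta_k(s)\big)\cdot\prod_vm(\Sigma_v)\cdot T^{n-1}X^{1/2}.
$$
\end{enumerate}
Both products converge absolutely to positive numbers.
\end{theorem}

\subsection{Local volumes}

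We give $k_v$ Lebesgue measure if $v$ is infinite, and we give each $\co_\p$ volume $1$. On $V(k_v)$ we use the measure $df=|n|_v\,da_2\cdots da_n$. The map $(f,u)\mapsto f(x-u)$ carries $df\,du$ to the usual measure on all monic polynomials.

Let $\Omega_\p$ be the set of $f\in V(k_\p)$ such that $f(x-u)\in\co_\p[x]$ for some $u\in k_\p$. Such a $u$ lies in $\frac1n\co_\p$ and is unique modulo $\co_\p$. So $\Omega_\p$ is compact and open, has volume $1$, and equals $V(\co_\p)$ when $\p\nmid n$. For a uniformiser $\varpi$, put $\Omega_\p^*=\Omega_\p\setminus\varpi\cdot\Omega_\p$. The separable members of these two sets are described by $\|f\|_\p\leq1$ and $\|f\|_\p=1$, respectively. For separable $f\in\Omega_\p$, the \emph{index} $\iota_\p(f)\in\{1,q,q^2,\ldots\}$ is defined by
$$
|\disc f|_\p^{-1}=D_{L_f}\cdot\iota_\p(f)^2.
$$

The next lemma is the change of variables used in \cite{ST}.

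\begin{lemma}\label{lem-jacobian}
For $L\in\Et{n/k_v}{}$ and $r\in|k_v^\times|_v$, we have
$$
\int_{\substack{L_f\cong L\\ \|f\|_v\leq r}}|\disc f|_v^{-1/2}\,df=\frac{r^{n-1}}{\#\Aut(L/k_v)}\cdot\begin{cases}D_L^{-1/2}&\text{if $v$ is finite},\\ |n|_v^{1/2}\,\omega_{d_v(n-1)}&\text{if $v$ is infinite}.\end{cases}
$$
\end{lemma}

\begin{proof}
The characteristic polynomial maps the generators of $L$ onto the monic polynomials defining $L$, with fibres of size $\#\Aut(L/k_v)$. Take coordinates $x_i$ with respect to a basis $e$ of $L$. The Jacobian of this map at $\alpha$ is a Vandermonde determinant times the determinant of the conjugates of $e$, so its absolute value is $|\disc\alpha|_v^{1/2}|\disc e|_v^{1/2}$.

Give $L$ the measure $|\disc e|_v^{1/2}\prod_idx_i$, and give $L/k_v$ the quotient measure. Dividing out translations, we find that the integral is the volume of the ball $\|\alpha\|_v\leq r$ in $L/k_v$, divided by $\#\Aut(L/k_v)$. For finite $v$, the unit ball is the image of $\co_L$, which has volume $D_L^{-1/2}$. For infinite $v$, the measure on $L$ is Euclidean for $\sum_i|\alpha_i|^2$, and $1$ has length $\sqrt n$. The quotient measure is therefore $|n|_v^{1/2}$ times the Euclidean one.
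\end{proof}

Let $\rho_\p(j)$ be the volume of the set of $f\in\Omega_\p^*$ with $L_f\in\Sigma_\p$ and $\iota_\p(f)=q^j$. By Lemma~\ref{lem-jacobian},
\begin{equation}\label{eqn-first-moment}
\sum_{j\geq0}q^j\rho_\p(j)=(1-q^{1-n})\,\m(\Sigma_\p).
\end{equation}

\begin{lemma}\label{lem-local-estimates}
The following estimates hold uniformly in $\p$.
\begin{enumerate}
\item For $j\geq2$, the $f\in\Omega_\p$ with $\p^j\mid\disc f$ have volume $O(q^{-\max(2,\,j/2)})$.
\item We have $\rho_\p(0)=1+O(q^{-2})$, $\rho_\p(1)=q^{-2}+O(q^{-3})$, and $\sum_{j\geq2}q^j\rho_\p(j)=O(q^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The size of $\Et{n/k_\p}{}$ is bounded independently of $\p$. So Lemma~\ref{lem-jacobian} shows that $\int_{\Omega_\p}|\disc f|_\p^{-1/2}df\ll1$, which gives the bound $O(q^{-j/2})$. For the other claims, we may assume that $\p\notin S$.

The $f$ with at most $n-2$ distinct roots modulo $\p$ have volume $O(q^{-2})$. Those with exactly $n-1$ have volume $q^{-1}+O(q^{-2})$ and lie in $\Omega_\p^*$. For $f$ of the second kind, exactly one factor in
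$$
\disc f=\pm n^n\prod_{f'(\beta)=0}f(\beta)
$$
is a non-unit, so $\partial(\disc f)/\partial a_n$ is a unit. Thus $\disc f$ is uniformly distributed in $\p$ on each such residue class. This proves (1), and shows that $\rho_\p(0)\geq1-O(q^{-2})$.

For $f$ of the second kind, $L_f$ is the product of an unramified algebra and a quadratic algebra, so $D_{L_f}\leq q$. If $\disc f$ has valuation $2$, then $L_f$ is unramified and $\iota_\p(f)=q$. Hence $\rho_\p(1)\geq q^{-2}-O(q^{-3})$.

By Bhargava's mass formula \cite{Bha-mass}, the algebras with discriminant valuation $0$ and $1$ have pre-masses $1$ and $q^{-1}$. So
\begin{equation}\label{eqn-mass-estimate}
\m(\Sigma_\p)=1+q^{-1}+O(q^{-2}).
\end{equation}
All terms on the left of \eqref{eqn-first-moment} are nonnegative, so our two lower bounds imply (2).
\end{proof}

Put $\Omega=\prod_\p\Omega_\p$ and $\Omega^*=\prod_\p\Omega_\p^*$. By Lemma~\ref{lem-local-estimates}(1), almost every $g\in\Omega$ has $\p^2\mid\disc g_\p$ for only finitely many $\p$, so $\iota(g)=\prod_\p\iota_\p(g_\p)$ is finite. For $y>0$, define
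$$
\Psi(y)=\vol\{g\in\Omega^*:\iota(g)\geq y\text{ and }L_{g_\p}\in\Sigma_\p\text{ for all }\p\}.
$$
The masses govern the tail of this distribution.

\begin{lemma}\label{lem-index-tail}
The function $y\Psi(y)$ is bounded, and
$$
\lim_{y\to\infty}y\Psi(y)=\frac{\Res_{s=1}(\zeta_k(s))}{\zeta_k(n-1)}\prod_{\p\text{ finite}}m(\Sigma_\p).
$$
\end{lemma}

\begin{proof}
For an ideal $\fm$ of $\co$, let $a(\fm)=\Nm(\fm)^2\prod_\p\rho_\p(v_\p(\fm))$, so that
$$
\Psi(y)=\sum_{\Nm\fm\geq y}a(\fm)\Nm(\fm)^{-2}.
$$
We have $a(\fm)=\sum_{\fn\mid\fm}b(\fn)$, where $b(\fn)=\prod_\p b_\p(v_\p(\fn))$, with $b_\p(0)=\rho_\p(0)$ and
$$
b_\p(j)=q^{2j}\rho_\p(j)-q^{2j-2}\rho_\p(j-1)\qquad(j\geq1).
$$
Lemma~\ref{lem-local-estimates}(2) gives $\sum_{j\geq1}|b_\p(j)|q^{-j}=O(q^{-2})$. Therefore $\sum_\fn b(\fn)/\Nm\fn$ converges absolutely, and by \eqref{eqn-first-moment} its value is $\prod_\p(1-q^{1-n})m(\Sigma_\p)$.

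The number of ideals of norm at most $y$ is $O(y)$, and is asymptotic to $y\Res_{s=1}(\zeta_k(s))$. By dominated convergence, $y^{-1}\sum_{\Nm\fm\leq y}a(\fm)$ tends to the constant in the statement. Partial summation gives the limit. Boundedness follows, since $\Psi\leq1$.
\end{proof}

\subsection{Counting polynomials}

A \emph{line} in an $S_n$-$n$-ic $K$ is a one-dimensional $k$-subspace of $K/k$. Its height is $\prod_v\|\alpha\|_v$ for any generator $\alpha$. The extension $K/k$ has no intermediate fields and no nontrivial automorphisms. So $k^\times$ acts freely on the polynomials in $V(k)$ with Galois group $S_n$, and the orbits correspond to $S_n$-$n$-ics equipped with a line.

We choose orbit representatives as in \cite{Sch}. Let $\mathcal L$ be a fundamental parallelepiped for the lattice of vectors $(\log|u|_v)_{v\mid\infty}$ with $u\in\co^\times$. Define the bounded set
$$
\mathcal D=\Big\{g\in\prod_{v\mid\infty}V(k_v):(\log\|g_v\|_v)_v\in\mathcal L+\R_{\leq0}\cdot(d_v)_v\Big\},
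$$
where $\|\cdot\|_v$ is extended to inseparable polynomials by continuity. Fix finite id\`eles representing the $h$ ideal classes. Extend them to id\`eles $\tau_1,\ldots,\tau_h$ of norm $T^{-1}$, each having the same positive real component at all infinite places.

Let $\mathcal P$ be the set of pairs $(j,f)$, with $f\in V(k)$, such that $g=\tau_j\cdot f$ lies in $\mathcal D\times\Omega$. We refer to these $g$ as the \emph{points} of $\mathcal P$, and we call a point \emph{generic} if $f$ is separable with Galois group $S_n$. We record three consequences of the construction.
\begin{enumerate}
\item[(a)] A line gives exactly $w$ points in $\mathcal D\times\Omega^*$ if its height is at most $T$, and none otherwise.
\item[(b)] There is a fixed integer $N_0\geq1$ such that, for all $(j,f)\in\mathcal P$, the polynomial $N_0\cdot f$ lies in $\co[x]$ and has roots of house $O(T^{1/d})$.
\item[(c)] Write $|\cdot|_\infty=\prod_{v\mid\infty}|\cdot|_v$. By the product formula, the field $K$ of a generic point $g$ satisfies
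$$
D_K\cdot\iota(g)^2=T^\nu|\disc g|_\infty.
$$
\end{enumerate}
Our task is therefore to count the generic points in
$$
\mathcal E=\big\{g\in\mathcal D\times\Omega^*:L_{g_v}\in\Sigma_v\text{ for all $v$, and }T^\nu|\disc g|_\infty\leq X\iota(g)^2\big\}.
$$

\begin{lemma}\label{lem-equidistribution}
Let $\mathcal R$ be either $\mathcal D$, or the set of $g\in\mathcal D$ with $|\disc g|_\infty\leq y$ and $L_{g_v}\in\Sigma_v$ for all $v\mid\infty$. Let $E\subseteq\Omega$ be stable under changing the coefficients by elements of $\fn\widehat\co$, where $\fn$ is an ideal with $\Nm\fn\ll T^2$. Uniformly in $y$ and $E$, the number of points of $\mathcal P$ in $\mathcal R\times E$ is
$$
h\kappa T^W\vol(E)\Big(\vol(\mathcal R)+O\big((\Nm\fn/T^2)^{1/d}\big)\Big).
$$
\end{lemma}

\begin{proof}
We may fix $j$ and assume that $E$ is a single residue class. The infinite components of the $\tau_j\cdot f$ with finite part in $E$ form a translate of a lattice. Its covolume is $(\kappa T^W\vol E)^{-1}$, and all its successive minima $\lambda_i$ are $O((\Nm\fn/T^2)^{1/d})$.

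The translates of the sets $\mathcal R$ have bounded diameter, and they form a family definable in the o-minimal structure $\R_{\exp}$. For such a family in $\R^N$, the number of lattice points differs from the volume divided by the covolume by $O(\sum_{i<N}(\lambda_1\cdots\lambda_i)^{-1})$; see \cite[Theorem~1.3]{BW}. In our case, this error is $O(\lambda_N)$ divided by the covolume.
\end{proof}

\begin{lemma}\label{lem-main-count}
Uniformly in $X$, the number of generic points of $\mathcal P$ in $\mathcal E$ is
$$
h\kappa T^W\vol(\mathcal E)+O\big(T^{W-\frac1{21d}}\big).
$$
\end{lemma}

\begin{proof}
Put $M=T^{1/(4d)}$, and take $T$ large.

\emph{Step 1: points that are not generic.} Fix a cycle type in $S_n$. For each prime $\p$ with $M<q\leq2M$, consider the event that $g_\p$ is squarefree modulo $\p$ with this factorisation type. These events are independent in $\Omega$, and each has volume $\gg1$. Apply Lemma~\ref{lem-equidistribution} to them singly and in pairs. Chebyshev's inequality then shows that $O(T^WM^{-1}\log M)$ points satisfy none of them. No proper subgroup of $S_n$ contains every cycle type, so this also bounds the number of points that are not generic.

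The inseparable points number only $O(T^{W-n})$, since for them $a_2,\ldots,a_{n-1}$ leave at most $n-1$ values of $a_n$.

\emph{Step 2: large squarefull parts.} Write $e_\p(g)$ for the valuation of $\disc g_\p$, and let
$$
\fb(g)=\prod_{e_\p(g)\geq2}\p^{e_\p(g)}.
$$
For a squarefull ideal $\fb$, let $\beta(\fb)$ be the volume of the set of $g\in\Omega$ with $\fb\mid\disc g$. By Lemma~\ref{lem-local-estimates}(1), the series $\sum_\fb\beta(\fb)\Nm(\fb)^{1/5}$ has Euler factors $1+O(q^{-6/5})$. Hence
\begin{equation}\label{eqn-squarefull}
\sum_{\Nm\fb>M}\beta(\fb)\ll M^{-1/5}.
\end{equation}

We claim that $O(T^WM^{-1/5})$ generic points have $\Nm\fb(g)>M$. If every prime dividing $\fb(g)$ has norm at most $M$, then $\fb(g)$ has a squarefull divisor with norm in $(M,M^3]$. Lemma~\ref{lem-equidistribution} and \eqref{eqn-squarefull} deal with these points. For the others, we translate the roots of $N_0\cdot f$ by the $\asymp T$ elements of $\co$ with house at most $T^{1/d}$. This does not change the discriminant, and $f$ can be recovered from any translate. Theorem~\ref{thm-tail}, with $\theta=\frac1{5d}$ and a constant multiple of $T$, now bounds the number of these points by $O(T^{W-\frac1{5d}+\varepsilon})$. The claim follows.

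\emph{Step 3: inclusion--exclusion.} If $e_\p(g)\leq1$, then $g_\p\in\Omega_\p^*$ and $\iota_\p(g_\p)=1$. If also $\p\notin S$, then $L_{g_\p}\in\Sigma_\p$. For squarefull $\fb$, let $\mathcal E_\fb$ be the set of $g\in\mathcal D\times\Omega$ such that:
\begin{itemize}
\item $e_\p(g)=v_\p(\fb)$ and $g_\p\in\Omega_\p^*$ for $\p\mid\fb$, while $e_\p(g)\leq1$ for all other $\p\in S$;
\item $L_{g_v}\in\Sigma_v$ whenever $v$ is infinite, divides $\fb$, or lies in $S$;
\item $T^\nu|\disc g|_\infty\leq X\prod_{\p\mid\fb}\iota_\p(g_\p)^2$.
\end{itemize}
Whenever $\fb(g)$ is defined, we have
\begin{equation}\label{eqn-inclusion-exclusion}
\mathbf 1_{\mathcal E}(g)=\sum_\fb\sum_{\fm}\mu(\fm)\cdot\mathbf 1\big[g\in\mathcal E_\fb\text{ and }\fm^2\mid\disc g\big],
\end{equation}
where $\fm$ runs over the squarefree ideals coprime to $\fb$ and $S$. Let $\Phi(g)$ be the part of this sum with $\Nm\fb\leq M$ and $\Nm\fm\leq M$.

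We have $\Phi(g)=\mathbf 1_{\mathcal E}(g)$ if $\Nm\fb(g)\leq M$. At separable points of $\mathcal P$, the divisor bound gives $\Phi(g)\ll T^\varepsilon$, and at all points $\Phi(g)\ll M^2$. By Steps 1 and 2, the number we want is
$$
\sum_{g\in\mathcal P}\Phi(g)+O\big(T^{W+\varepsilon}M^{-1/5}\big).
$$

By Hensel's lemma, the algebra defined by a monic polynomial over $\co_\p$ with discriminant valuation $e$ depends only on its class modulo $\p^{2e+1}$. So each term of $\Phi$ is a disjoint union of sets $\mathcal R\times E$ as in Lemma~\ref{lem-equidistribution}, with $\fn$ a fixed multiple of $\fb^3\fm^2$. Since $M^2(M^5/T^2)^{1/d}\leq M^{-1}$, we obtain
$$
\sum_{g\in\mathcal P}\Phi(g)=h\kappa T^W\int_{\mathcal D\times\Omega}\Phi+O\big(T^WM^{-1}\big).
$$
Finally, the term of \eqref{eqn-inclusion-exclusion} indexed by $(\fb,\fm)$ has integral $O(\beta(\fb)\beta(\fm^2))$. So \eqref{eqn-squarefull} gives $\int\Phi=\vol(\mathcal E)+O(M^{-1/5})$. As $M^{1/5}=T^{1/(20d)}$, the lemma follows.
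\end{proof}

\subsection{From polynomials to fields}

\begin{proof}[Proof of Theorem~\ref{thm-local-conditions}]
Every algebra has positive mass, and has positive probability by Lemma~\ref{lem-jacobian}. Both $\pi_\p(\Sigma_\p)$ and $m(\Sigma_\p)$ are $1+O(q^{-2})$, by Lemma~\ref{lem-local-estimates} and \eqref{eqn-mass-estimate}. This proves the last assertion of the theorem.

Next we compute $\vol(\mathcal E)$. Let $\mathcal D_\Sigma$ be the part of $\mathcal D$ that satisfies the conditions at infinity, and put $I=(T^\nu/X)^{1/2}$. Then
\begin{equation}\label{eqn-volume}
\vol(\mathcal E)=\int_{\mathcal D_\Sigma}\Psi\big(I\,|\disc g|_\infty^{1/2}\big)\,dg.
\end{equation}
By Lemma~\ref{lem-jacobian}, the map $g\mapsto(\xi_v)_v=(\log\|g_v\|_v)_v$ carries the measure $|\disc g|_\infty^{-1/2}dg$ on $\mathcal D_\Sigma$ to the measure
$$
\prod_{v\mid\infty}m(\Sigma_v)\,|n|_v^{1/2}\,\omega_{d_v(n-1)}\,(n-1)e^{(n-1)\xi_v}\,d\xi_v
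$$
on $\mathcal L+\R_{\leq0}\cdot(d_v)_v$. The integral of $e^{(n-1)\sum_v\xi_v}$ over this region is $R/(n-1)$. Therefore
\begin{equation}\label{eqn-archimedean}
\int_{\mathcal D_\Sigma}|\disc g|_\infty^{-1/2}\,dg=R\,(n-1)^{r_1+r_2-1}\,n^{d/2}\,\omega_{n-1}^{r_1}\,\omega_{2n-2}^{r_2}\prod_{v\mid\infty}m(\Sigma_v).
\end{equation}
In particular, Lemma~\ref{lem-index-tail} shows that $\vol(\mathcal E)\ll I^{-1}$ for all $X$.

Lemma~\ref{lem-main-count} counts lines, so we must bound the contribution of fields with more than one line of height at most $T$. By (a) and (b), such a field $K$ contains integers $\alpha\notin k$ and $\alpha'\notin k+k\alpha$ of house $O(T^{1/d})$. In the basis $1,\alpha,\ldots,\alpha^{n-1}$, we can replace some $\alpha^j$ with $j\geq2$ by $\alpha'$. Taking the discriminant of the new basis gives $D_K\ll T^{\nu-2}$. By Lemma~\ref{lem-main-count} with $I\asymp T$, all these fields together have $O(T^{W-\frac1{21d}})$ lines of height at most $T$. We conclude that
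\begin{equation}\label{eqn-field-count}
N(X,T;\Sigma)=\frac{h\kappa}w\,T^W\vol(\mathcal E)+O\big(T^{W-\frac1{21d}}\big).
\end{equation}

Suppose that $X\geq T^\nu$. Complex numbers $\alpha_i$ with sum zero satisfy $\sum_{i<j}|\alpha_i-\alpha_j|^2=n\sum_i|\alpha_i|^2$. The inequality of arithmetic and geometric means then gives $|\disc g|_v\leq\|g_v\|_v^\nu$ for $v\mid\infty$. So $|\disc g|_\infty\leq1$ on $\mathcal D$, and the inequality defining $\mathcal E$ is automatic. Scaling does not change $L_{g_v}$, so
$$
\vol(\mathcal E)=\vol(\mathcal D)\,\zeta_k(W)^{-1}\prod_v\pi_v(\Sigma_v).
$$
This proves (1).

In the range of (2), we have $I\to\infty$ and $I\leq T^{1/(24d)}$. By Lemma~\ref{lem-index-tail} and dominated convergence in \eqref{eqn-volume}, the quantity $I\vol(\mathcal E)$ tends to the product of \eqref{eqn-archimedean} and $\lim_{y\to\infty}y\Psi(y)$. The error in \eqref{eqn-field-count} is $o(T^W/I)$, and $T^W/I=T^{n-1}X^{1/2}$. Comparing the constants with \eqref{eqn-schanuel} proves (2).
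\end{proof}

\section{Prescribed norms}\label{sec-norms}

We pass from norms to local conditions as in \cite[Section~2]{Mon}. The Hasse norm principle holds for $S_n$-$n$-ics \cite{Vos}: an element of $k^\times$ is a norm from $K$ if and only if it is a norm from $K\otimes_kk_v$ for every $v$. Thus $\A\subseteq N_{K/k}K^\times$ exactly when $K$ satisfies the collection $(\Et{n/k_v}{\A})_v$. The next lemma is essentially in \cite{Mon}, and we include its short proof.

\begin{lemma}\label{lem-norm-conditions}
The sets $\Et{n/k_v}{\A}$ are nonempty and form an acceptable collection. Moreover, for every character $\chi$ of $k_v^\times$ with $\chi^n=1$, some $L\in\Et{n/k_v}{}$ has norm group $\ker\chi$.
\end{lemma}

\begin{proof}
Each set contains the split algebra. If every factor of $L/k_\p$ is ramified, then the discriminant has valuation at least $n/2>1$. So an algebra with discriminant valuation at most $1$ has an unramified factor, and all units are norms from it. For almost all $\p$, the group $\A$ consists of units.

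For the last claim, let $E/k_v$ be the cyclic extension with norm group $\ker\chi$, and take $L$ to be the product of $n/[E:k_v]$ copies of $E$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-proportion} and \ref{thm-density} and Corollary~\ref{cor-infinitely-many}]
Apply Theorem~\ref{thm-local-conditions} with $T=X^\delta$ and $\Sigma_v=\Et{n/k_v}{\A}$. Part (1) covers $\delta\leq1/\nu$, and part (2) covers $1/\nu<\delta\leq\delta_0$. The latter gives Theorem~\ref{thm-density}, and hence Corollary~\ref{cor-infinitely-many}.

In either range, the limiting proportion is a positive product of local proportions, in which every algebra has positive weight. It equals $1$ exactly when $\Et{n/k_v}{\A}=\Et{n/k_v}{}$ for all $v$. Every $n^{\mathrm{th}}$ power is a norm, so by Lemma~\ref{lem-norm-conditions} this happens exactly when $\A\subseteq k_v^{\times n}$ for all $v$. When $8\nmid n$, an element that is an $n^{\mathrm{th}}$ power everywhere locally is one globally, by the Grunwald--Wang theorem \cite[Theorem~9.1.11]{NSW}.
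\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-non-norms}]
We use only that every acceptable collection of nonempty sets is satisfied by a positive limiting proportion of fields. This holds by Theorem~\ref{thm-local-conditions}, and for the discriminant ordering with $n\leq5$ by \cite[Theorem~2]{BSW-global}.

The group $\A\cap N_{K/k}K^\times$ always contains $\A\cap k^{\times n}$, which has finite index in $\A$. So the stated condition is necessary. The limit exists by M\"obius inversion over the finitely many intermediate subgroups.

Suppose that $\A\cap k^{\times n}\subseteq\mathcal B$, and let $\alpha\in\A\setminus\mathcal B$. There is a prime power $t$ exactly dividing $n$ and a character $\psi:\A/\mathcal B\to\mu_t$ with $\psi(\alpha)\neq1$. If $a\in\A\cap k^{\times t}$, then $a^{n/t}\in\mathcal B$, so $\psi(a)=1$. Either $t$ is odd, or $t=2$, or $\sqrt{-1}\in k$. In each of these cases $H^1(\Gal(k(\mu_t)/k),\mu_t)=0$ (see \cite[Chapter~IX, \S1]{NSW}), so $k^\times\cap k(\mu_t)^{\times t}=k^{\times t}$.

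By Kummer theory, $\psi$ therefore corresponds to an automorphism of $k(\mu_t,\sqrt[t]{\A})$ over $k(\mu_t)$. Chebotarev's theorem provides infinitely many primes $\p$ such that $\A\cap k_\p^{\times t}$ is the kernel of $\psi$ on $\A$. At each of them, Lemma~\ref{lem-norm-conditions} gives an algebra whose norm group contains $\mathcal B$ but not $\alpha$.

Choose such a prime and algebra for one $\alpha$ in each nontrivial coset of $\mathcal B$, with all the primes distinct. Prescribe these completions, and impose $\Et{n/k_v}{\mathcal B}$ at the other places. This collection is acceptable, and every field satisfying it has $\A\cap N_{K/k}K^\times=\mathcal B$.
\end{proof}

\section{Local masses in every degree}\label{sec-masses}

Let $F$ be a $p$-adic field with residue field of size $q$. We sort \'etale algebras by the abelian extensions that they contain. The first step combines Serre's mass formula with the exponential formula, as Kedlaya \cite{Ked} does in the case $E=F$.

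\begin{lemma}\label{lem-containing-E}
Let $E/F$ be a Galois extension of degree $t$, with residue field of size $Q$. The set of $L\in\Et{n/F}{}$ such that $E$ embeds into every factor of $L$ is empty if $t\nmid n$. Otherwise, its pre-mass is
$$
D_E^{-n/t}\cdot P_{n/t}(1/t,Q).
$$
\end{lemma}

\begin{proof}
The first claim is clear. By Serre's formula \cite{Ser}, in the form of \cite[Proposition~2.1]{Bha-mass}, the field extensions $M/E$ with ramification index $e$ and inertia degree $f$ have pre-mass $f^{-1}Q^{-f(e-1)}$ over $E$.

A field $M/F$ that admits an embedding of $E$ admits exactly $t$ of them. Also $D_M=D_E^{ef}\Nm(\disc(M/E))$. Summing over such fields up to $F$-isomorphism, and putting $z=x^t/D_E$, we get
$$
\sum_M\frac{D_M^{-1}\,x^{[M:F]}}{\#\Aut(M/F)}=\frac1t\sum_{e,f\geq1}\frac{(Q^{1-e}z^e)^f}f=-\frac1t\sum_{e\geq1}\log\big(1-Q^{1-e}z^e\big).
$$
For pairwise nonisomorphic $M_i$, the algebra $\prod_iM_i^{a_i}$ has $\prod_ia_i!\cdot\#\Aut(M_i/F)^{a_i}$ automorphisms. So the generating function for products of these fields is the exponential of the series above. Now take the coefficient of $x^n$.
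\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mass}]
For $L\in\Et{n/F}{}$, let $U_L$ be the finite group of characters of $F^\times$ that are trivial on $N_{L/F}L^\times$. Then $L\in\Et{n/F}{\A}$ if and only if $U_L(\A)=1$. For any group $U'$ of characters, the sum $\sum_{U'\subseteq U\subseteq U_L}\mu(U/U')$ is $1$ if $U'=U_L$, and $0$ otherwise. So the indicator function of $\Et{n/F}{\A}$ is
$$
L\mapsto\sum_{U\subseteq U_L}\ \sum_{\substack{U'\subseteq U\\ U'(\A)=1}}\mu(U/U').
$$
Let $E_U/F$ be the abelian extension attached to $U$. By local class field theory, $U\subseteq U_L$ if and only if $E_U$ embeds into every factor of $L$. The extension $E_U/F$ has degree $\#U$ and inertia degree $f_U$, and the conductor--discriminant formula gives $D_{E_U}=q^{\Delta_U}$. Summing over $L$ with Lemma~\ref{lem-containing-E} completes the proof.
\end{proof}

At wild primes, the number of groups $U$ grows exponentially with $[F:\Q_p]$. We avoid listing them by collecting those that contribute the same term.

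\begin{proof}[Proof of Theorem~\ref{thm-complexity}]
Let $G=F^\times/F^{\times n}$. Put $G_{-1}=G$, let $G_0$ be the image of $\co_F^\times$, and let $G_i$ be the image of $1+\p_F^i$ for $i\geq1$. By Hensel's lemma, $G_c$ is trivial for $c=2v_F(n)+1$.

We first compute a presentation of $G$, together with the $G_i$ and the image of $\A$. For the principal units, we take the generators $1+\varpi^iu$, where $1\leq i<c$ and $u$ runs over lifts of a basis of the residue field. Relations and coordinates are found one level at a time, as in \cite[Section~4.2]{Coh}. For the residue field, raising to the power $(q-1)/\gcd(n,q-1)$ reduces us to a cyclic group of order at most $n$. As $n$ and $p$ are fixed, all this takes polynomial time.

Fix an abelian group $C$ of order $t\mid n$ and a subgroup $C'$. There are $O_n(1)$ choices. Consider the homomorphisms $\varphi$ from $C$ to the character group of $G$ such that $\varphi(C')$ is trivial on $\A$. Each determines a chain $C_{-1}\subseteq C_0\subseteq\cdots\subseteq C_c=C$, where $C_i$ consists of the elements whose image is trivial on $G_i$.

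The map $\varphi$ is injective exactly when $C_{-1}=0$. In that case, $U=\varphi(C)$ and $U'=\varphi(C')$ satisfy
$$
U/U'\cong C/C',\qquad f_U=\#C_0,\qquad\Delta_U=\sum_{i=0}^{c}(t-\#C_i).
$$
Every pair $(U',U)$ in Theorem~\ref{thm-mass} with $U\cong C$ arises from exactly $\#\Aut(C)$ pairs $(C',\varphi)$. So it suffices to count the $\varphi$ with each given chain.

A chain has at most $\log_2n$ strict inclusions, so there are $O_n((c+2)^{\log_2n})$ chains. The number of $\varphi$ whose chain contains a given chain $(C_i)_i$ term by term is the order of the cokernel of
$$
(C'\otimes\A)\oplus\bigoplus_{i=-1}^c(C_i\otimes G_i)\longrightarrow C\otimes G.
$$
Linear algebra over $\Z/n\Z$ finds this order in polynomial time. Working downwards from the largest chain, we recover the exact counts by subtraction. Since $c=O_n([F:\Q_p])$, the total time is polynomial.
\end{proof}

\begin{thebibliography}{BSW22b}

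\bibitem[AP+26]{AP} S. Arango-Pi\~neros, F. Gundlach, R. J. Lemke Oliver, K. J. McGown, W. Sawin, A. Serrano L\'opez, A. Shankar, and I. Varma, \emph{Counting number fields of fixed degree by their smallest defining polynomial}, arXiv:2602.06943.

\bibitem[BW14]{BW} F. Barroero and M. Widmer, \emph{Counting lattice points and o-minimal structures}, Int. Math. Res. Not. (2014), no. 18, 4932--4957.

\bibitem[Bha07]{Bha-mass} M. Bhargava, \emph{Mass formulae for extensions of local fields, and conjectures on the density of number field discriminants}, Int. Math. Res. Not. (2007), no. 17.

\bibitem[Bha14]{Bha-sieve} M. Bhargava, \emph{The geometric sieve and the density of squarefree values of invariant polynomials}, arXiv:1402.0031.

\bibitem[BSW15]{BSW-global} M. Bhargava, A. Shankar, and X. Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

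\bibitem[BSW22a]{BSW-I} M. Bhargava, A. Shankar, and X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022), 1037--1073.

\bibitem[BSW22b]{BSW-II} M. Bhargava, A. Shankar, and X. Wang, \emph{Squarefree values of polynomial discriminants II}, arXiv:2207.05592.

\bibitem[Coh00]{Coh} H. Cohen, \emph{Advanced Topics in Computational Number Theory}, Graduate Texts in Mathematics 193, Springer, 2000.

\bibitem[Eke91]{Eke} T. Ekedahl, \emph{An infinite version of the Chinese remainder theorem}, Comment. Math. Univ. St. Paul. 40 (1991), 53--59.

\bibitem[EV06]{EV} J. S. Ellenberg and A. Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. 163 (2006), 723--741.

\bibitem[FLN22]{FLN} C. Frei, D. Loughran, and R. Newton, \emph{Number fields with prescribed norms}, with an appendix by Y. Harpaz and O. Wittenberg, Comment. Math. Helv. 97 (2022), 133--181.

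\bibitem[Hec81]{Hec} E. Hecke, \emph{Lectures on the Theory of Algebraic Numbers}, Graduate Texts in Mathematics 77, Springer, 1981.

\bibitem[Ked07]{Ked} K. S. Kedlaya, \emph{Mass formulas for local Galois representations}, with an appendix by D. Gulotta, Int. Math. Res. Not. (2007), no. 17.

\bibitem[Mon24]{Mon} S. Monnet, \emph{$S_n$-extensions with prescribed norms}, arXiv:2405.02740.

\bibitem[NSW08]{NSW} J. Neukirch, A. Schmidt, and K. Wingberg, \emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Pat24]{Pat} G. D. Patil, \emph{Weakly divisible rings}, arXiv:2410.12970.

\bibitem[Sch79]{Sch} S. H. Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France 107 (1979), 433--449.

\bibitem[Ser78]{Ser} J.-P. Serre, \emph{Une ``formule de masse'' pour les extensions totalement ramifi\'ees de degr\'e donn\'e d'un corps local}, C. R. Acad. Sci. Paris S\'er. A--B 286 (1978), A1031--A1036.

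\bibitem[ST23]{ST} A. Shankar and J. Tsimerman, \emph{Heuristics for the asymptotics of the number of $S_n$-number fields}, J. Lond. Math. Soc. 107 (2023); arXiv:2006.09620.

\bibitem[Vos88]{Vos} V. E. Voskresenski\u{\i}, \emph{Maximal tori without affect in semisimple algebraic groups}, Mat. Zametki 44 (1988), 309--318.

\end{thebibliography}

\end{document}
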